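\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cH{\mathcal H}
\def\cU{\mathcal U}
\def\cA{\mathcal A}
\def\nh{\hat n}
\def\So{S^{\rm occ}}
\def\Si{S^{\rm info}}
\def\PRo{{\rm PR}^{\rm occ}}

\begin{document}

\title{Localization Transition and Fractal Eigenstates in Dense Bosonic Embedded Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eigenstates of the one- plus two-body embedded Gaussian orthogonal ensemble for bosons with $F$-spin [BEGOE(1+2)-$F$] are analyzed rigorously in the dense limit, with $m\to\infty$ bosons in a fixed number $\Omega\ge3$ of orbitals with nonresonant energies. For every spin, the localization-delocalization transition in occupation-number space is shown to occur at interaction strength $\lambda\asymp m^{-2}$. This is a factor $\sqrt m$ below the marker proposed earlier, and the strength functions do not change shape above it. For $\lambda=m^{-\gamma}$ with $1<\gamma<2$, the eigenstates are extended but not ergodic. There are exact integrals of motion within $O(\lambda m^2)$ of the occupation numbers, so the system never thermalizes, and the energy-shell formula for the participation ratio is too large by a power of $m$. Typical eigenstates have occupation entropy $(2-\gamma+o(1))(\Omega-1)\ln m$. This is proved in the whole range for spin-less bosons, and for $\gamma>4/3$ at any spin. For spin-less bosons, the entanglement entropy is shown to be the same fraction $2-\gamma$ of its maximum.
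\end{abstract}

\maketitle

\section{Introduction:}

Embedded ensembles describe a finite many-particle system by a mean field $h(1)$ and a random two-body interaction $\lambda V(2)$. As $\lambda$ grows, the eigenstates spread over the mean-field basis. The stages of this process are usually labelled by three markers: $\lambda_c$ for level repulsion, $\lambda_{F_k}$ for the change of the strength functions from Breit-Wigner to Gaussian form, and $\lambda_t$ for thermalization \cite{KS,JV,AGK}.

For two species of bosons with a fictitious spin $F$ \cite{VCKP}, Chavda and Kota \cite{CK} located the last two markers numerically, using ten bosons in four orbitals. They described the spin dependence by
\be
\lambda_{F_k}\propto\sqrt{m\Omega^2/Q}\;,\qquad \lambda_t\propto\sqrt{\sigma_h^2/Q}\;,
\label{markers}
\ee
where $\sigma_h^2$ and $Q$ are the spectral variances of $h(1)$ and $V(2)$. They concluded that above $\lambda_{F_k}$ the eigenstates fill the energy shell, so that the participation ratio (PR) and the information entropy follow the formulas of Kota and Sahu \cite{KS}. For spin-less bosons they also observed a close correlation between the entanglement entropy and $\ln{\rm PR}$, as in the Bose-Hubbard model \cite{BAH}.

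Later work replaced the Gaussians by $q$-normal forms, obtained from low moments and tested numerically \cite{RC,KCV}. Fractal dimensions of bosonic eigenstates have been computed numerically \cite{Pausch,Witt}, and perturbative and semiclassical regimes of the strength function have been identified in the Bose-Hubbard trimer \cite{HKG}. In the dense limit, Asaga et al.\ \cite{ABRW} proved that the spectral moments are not self-averaging, and saw localized eigenstates in numerics with two orbitals. We know of no proof of a localization-delocalization transition, or of an eigenstate entropy exponent, for BEGOE(1+2).

The present paper gives such proofs in the dense limit of \cite{ABRW}, that is, $m\to\infty$ at fixed $\Omega$. There, Eq.~(\ref{markers}) gives $\lambda_{F_k}\asymp m^{-3/2}$ and $\lambda_t\asymp m^{-1}$. Put $\lambda=m^{-\gamma}$, and let $\So$ be the Shannon entropy of the occupation numbers in an eigenstate. For every spin, we show that $\So\to0$ if $\gamma>2$, that $\So$ stays bounded if $\gamma=2$, and that $\So\to\infty$ if $\gamma<2$. The main result is
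\be
\frac{\So}{(\Omega-1)\ln m}\longrightarrow 2-\gamma\qquad(1<\gamma<2)
\label{main}
\ee
for typical eigenstates. The upper bound holds for every eigenstate and every spin. The lower bound is proved when $(\lambda m)^3(m/2-F)\to0$. This includes all $\gamma>1$ for spin-less bosons ($F=m/2$) and all spins for $\gamma>4/3$. Thus the marker $\lambda_{F_k}$ of Eq.~(\ref{markers}) lies in the interior of a fractal phase.

The exponent in Eq.~(\ref{main}) coincides with that of the Rosenzweig-Porter model \cite{KKCA,vSW}, but the mechanism is different. The interaction deforms each classical torus so that it crosses about $(\lambda m^2)^{\Omega-1}$ configurations. Two of our tools are established ones: the quantum Birkhoff normal form \cite{GP}, and the variation of a parameter to separate approximate eigenvalues, due to Hassell and to Gomes and Hassell \cite{Hassell,GH}. See also \cite{TZ} for the relation between modes and quasimodes. With spin, each configuration carries a large multiplicity space on which the dynamics need not be integrable. The separation argument of Section~\ref{sec4} and the two-scale entropy bound of Section~\ref{sec5} are designed to need no information about that dynamics.

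Section~\ref{sec2} defines the ensemble and its classical symbols. Section~\ref{sec3} treats the strength functions, and Section~\ref{sec4} constructs the integrals of motion. The participation ratio and information entropy are the subject of Section~\ref{sec5}, and the entanglement entropy that of Section~\ref{sec6}. Section~\ref{sec7} concludes. The auxiliary lemmas are proved in Appendix A.

\section{Bosonic ensembles with $F$-spin in the dense limit:}
\label{sec2}

\subsection{Definition and notation:}

Let $a_{i\mu}$ annihilate a boson in orbital $i=1,\dots,\Omega$ with spin $\mu=\uparrow,\downarrow$. Put $E_{il}=\sum_\mu a^\dagger_{i\mu}a_{l\mu}$ and $\nh_i=E_{ii}$. The Hamiltonian is
\be
H=\epsilon\cdot\nh+\lambda V,\qquad
V=\frac12\sum v_{ii',ll'}\,(E_{il}E_{i'l'}-\delta_{li'}E_{il'})\;.
\ee
The real symmetric matrix $v$ is the direct sum of two independent GOEs, on the symmetric and antisymmetric subspaces of $\mathbb R^\Omega\otimes\mathbb R^\Omega$. These are the two-particle spin channels $1$ and $0$ of \cite{VCKP,CK}. Except in Theorem~\ref{th1}, we assume that the single-particle energies are nonresonant:
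\be
\epsilon\cdot q\neq0\quad\text{for all } q\in\mathbb Z^\Omega\setminus\{0\}\text{ with }\textstyle\sum_iq_i=0\;.
\label{nonres}
\ee
Almost every $\epsilon$ has this property. Throughout, $\Omega\ge3$ and
\be
r=\Omega-1,\qquad j=m/2-F,\qquad L=\lambda m^2,\qquad u=\lambda m\;.
\ee
The space $\cH$ of $m$-boson states with spin $F$ and projection $F$ carries the irreducible representation $\pi$ of $U(\Omega)$ with highest weight $(m-j,j,0,\dots,0)$. Its dimension is
\be
d=\frac{2F+1}{m-j+1}\binom{m-j+\Omega-1}{\Omega-1}\binom{j+\Omega-2}{\Omega-2}\;.
\label{dim}
\ee
The joint eigenspace of $\nh$ with eigenvalue $n$ is called the block $n$. It has projector $P_n$ and dimension $d_n$. By Eq.~(\ref{nonres}), the blocks are the eigenspaces of the mean field. For a unit vector $\psi$, define
\be
p(n)=\|P_n\psi\|^2,\qquad \So=-\sum_np(n)\ln p(n),\qquad \PRo=\Big[\sum_np(n)^2\Big]^{-1}.
\ee
For $j=0$ the blocks are one-dimensional, and these are the usual information entropy and PR. Always $\PRo\le e^{\So}$.

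Both $F$ and $\lambda>0$ may depend on $m$. All estimates are made on the event $\|v\|\le M$, whose probability is as close to one as desired. Constants $C,c$ may depend on $M$, $\Omega$, $\epsilon$ and the fixed exponent $\delta$ introduced below, but not on $m$, $F$ or $\lambda$. By passing to subsequences, we may assume that $j/m$ converges. Convergence \emph{in probability} refers to a random member of the ensemble and an eigenstate chosen uniformly from an orthonormal eigenbasis.

\subsection{Classical symbols:}

Let $\cU_p$ be the polynomials of degree at most $p$ in the $E_{il}$, regarded as elements of the enveloping algebra. Then $[\cU_p,\cU_{p'}]\subset\cU_{p+p'-1}$, and an element of $\cU_p$ with bounded coefficients has norm $O(m^p)$ on $\cH$. Each $X\in\cU_p$ is a finite sum of components $X_q$ of weight $q$, defined by $[\nh_i,X_q]=q_iX_q$.

Let $|g\rangle=\pi(g)|0\rangle$ be the coherent states built on the highest weight vector \cite{Per}, and let $dg$ be the normalized Haar measure. Put
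\be
(Jw)(g)=\sqrt d\,\langle g|w\rangle,\qquad d\mu_w=|Jw|^2dg,\qquad
\rho(g)=g\,{\rm diag}(1-j/m,\,j/m,0,\dots,0)\,g^\dagger\;.
\ee
By Schur orthogonality, $J$ is an isometry into $L^2(dg)$. The average of $\mu_w$ over any orthonormal basis is $dg$. The symbol $X^\flat(g)$ of $X\in\cU_p$ is obtained by keeping the terms of degree $p$ and replacing $E_{il}$ by $\rho_{li}(g)$. It is real if $X$ is Hermitian.

\begin{lemma}\label{lem1}
If $X\in\cU_p$ has bounded coefficients, then $\|m^{-p}JXw-X^\flat Jw\|\le Cm^{-1/2}\|w\|$ for all $w\in\cH$.
\end{lemma}

The torus acts by $g\mapsto{\rm diag}(e^{i\theta_1},\dots,e^{i\theta_\Omega})\,g$. We write $\partial_i$ for the derivative along $\theta_i$, and $\nabla=(\partial_1,\dots,\partial_r)$. Then $\partial_iX_q^\flat=-iq_iX_q^\flat$, and $\mu_w$ is torus invariant when $w$ lies in one block. The deformation of the tori is described by the real function
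\be
s=i\sum_{q\ne0}\frac{V_q^\flat}{\epsilon\cdot q}\;.
\ee

\begin{lemma}\label{lem2}
(a) Let $f$ be $\partial_1V^\flat$, or $\det\nabla^2s$, or $\det(\partial_i\partial_ls)_{i\in A,\,l\in A'}$ for disjoint sets $A,A'$ of equal size. For a random $v$ and an independent Haar distributed $g$,
\[
\lim_{\kappa\to0}\limsup_{m\to\infty}{\rm Prob}(|f|<\kappa)=0\;.
\]
(b) Let $\Phi:U(\Omega)\to\mathbb R^l$ have bounded torus derivatives up to second order. Let $G$ be a set on which a given $l\times l$ minor of $\nabla\Phi$ has modulus at least $\kappa$. If $w$ is a unit vector in one block, then for all $y$ and $t>0$,
\[
\mu_w\big(G\cap\{|\Phi-y|\le t\}\big)\le C_\kappa t^l\;.
\]
\end{lemma}

The variance formulas of \cite{VCKP,CK} give $\sigma_h^2\asymp m^2$ and $Q\asymp m^4$ for all $F$. Hence $L\asymp\lambda\sqrt Q$ and $u\asymp\lambda/\lambda_t$.

\section{Strength functions: location of the transition}
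\label{sec3}

For a unit vector $|k\rangle$ in the block $n$, let $F_k$ be the distribution of $(H-\epsilon\cdot n)/L$ in that state. This is the strength function, shifted and rescaled.

\begin{theorem}\label{th1}
Let $L\to\infty$, with no upper bound on $\lambda$ and with $\epsilon$ and $F$ arbitrary.

(i) The L\'evy distance between $F_k$ and the distribution of $V^\flat$ under $\mu_k$ tends to zero, uniformly in $k$ and in $\|v\|\le M$.

(ii) $\PRo\to\infty$, and hence $\So\to\infty$, in probability.
\end{theorem}

\begin{proof}
Write $(H-\epsilon\cdot n)/L=V/m^2+\epsilon\cdot(\nh-n)/L$. Each application of $V$ moves at most two bosons. So the second term is $O(p/L)$ on all vectors reached from $|k\rangle$ in $p$ steps. By Lemma~\ref{lem1}, the $p$th moment of $F_k$ is therefore
\[
\langle k|(V/m^2)^p|k\rangle+O(1/L)=\int(V^\flat)^p\,d\mu_k+O(L^{-1}+m^{-1/2})\;.
\]
The functions $V^\flat$ are uniformly bounded. Along any sequence of $k$ and $v$, the method of moments now gives (i).

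Let $G=\{|\partial_1V^\flat|\ge\kappa\}$. By (i) and Lemma~\ref{lem2}(b), every atom of $F_k$ has weight at most $\mu_k(G^c)+o(1)$, uniformly in $k$. Given an eigenstate $\psi$, take $|k\rangle=P_n\psi/\sqrt{p(n)}$. Then $F_k$ has an atom of weight at least $|\langle k|\psi\rangle|^2=p(n)$. It follows that
\[
\sum_np(n)^2\le\sum_n\mu_{P_n\psi}(G^c)+o(1)\;.
\]
The average of the last sum over an eigenbasis is the Haar measure of $G^c$. By Lemma~\ref{lem2}(a), its ensemble average is small when $\kappa$ is small.
\end{proof}

The limiting form in (i) does not involve $\lambda$. The bound on atoms shows that it is nondegenerate for typical $k$. Any change of shape is therefore complete once $\lambda\gg m^{-2}\asymp Q^{-1/2}$, and none occurs at $\lambda\asymp m^{-3/2}$. For a given member, the limit has bounded support, so it is not a Breit-Wigner, Gaussian or Student-$t$ law. Since $V^\flat$ is linear in $v$, its ensemble average is a mixture of Gaussians.

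\section{Absence of thermalization below the $\lambda_t$ marker}
\label{sec4}

From here on, $\lambda\le m^{-1-\delta}$ for some fixed $\delta>0$. Then $m\le u^{-1/\delta}$, so any fixed power of $m$ is compensated by a sufficiently high power of $u$.

We first move the one-body diagonal part of the interaction into the mean field. Write $v=v'+\sum_i\alpha_i(|i\rangle\langle i|\otimes1+1\otimes|i\rangle\langle i|)$, with $v'$ orthogonal to these $\Omega$ matrices. Then
\be
H=\epsilon'\cdot\nh+\lambda V',\qquad \epsilon'=\epsilon+\lambda(m-1)\alpha\;,
\ee
and $V'_q=V_q$ for $q\ne0$.

\begin{lemma}\label{lem3}
Fix $K\ge3$. For large $m$ there are anti-Hermitian $T_p\in\cU_{p+1}$ and Hermitian $Z_p\in\cU_{p+1}$ of weight zero, $1\le p\le K$, with the following properties. Their coefficients are smooth in $(\epsilon',v')$, and are bounded together with their derivatives. With $T=\sum_p\lambda^pT_p$ and $U=e^T$,
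\be
U^\dagger HU=Z+R,\qquad Z=\epsilon'\cdot\nh+\sum_{p=1}^K\lambda^pZ_p,\qquad\|R\|\le Cmu^{K+1}\;,
\ee
\be
T_1=-\sum_{q\ne0}\frac{V_q}{\epsilon'\cdot q}\;,\qquad Z_1=V_0'\;,\qquad
Z_2=\frac12\sum_{q\ne0}\frac{[V_q,V_{-q}]}{\epsilon'\cdot q}\;.
\label{low}
\ee
Each of $\nh_i-U\nh_iU^\dagger$ and $U^\dagger\nh_iU-\nh_i$ has the form $\sum_{p\le K}\lambda^pN_p+O(mu^{K+1})$. Here the $N_p\in\cU_{p+1}$ are Hermitian with bounded coefficients, and $N_1=[\nh_i,T_1]$.
\end{lemma}

\begin{lemma}\label{lem4}
If $X\in\cU_{p+1}$ has weight zero and bounded coefficients, there is a polynomial $f_X$, of degree at most $p+1$ and with bounded coefficients, such that $\|X-f_X(\nh)\|\le Cjm^p$ on $\cH$.
\end{lemma}

A normal form alone gives only approximate eigenstates. The true eigenstates could still mix distant blocks through accidental degeneracies. The next theorem excludes this.

\begin{theorem}\label{th2}
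For each $\eta>0$ there is a $C$ such that, for large $m$ and with probability at least $1-\eta$, there exist integer-valued functions $I_1,\dots,I_\Omega$ of $H$ with
\be
\|I_i-\nh_i\|\le CL\;,\qquad \|U^\dagger I_iU-\nh_i\|\le C(u^3j+u)\;.
\label{iom}
\ee
Here $U$ is taken from Lemma~\ref{lem3}, with $K$ large depending only on $\Omega$ and $\delta$.
\end{theorem}

\begin{proof}
\emph{Change of variables.} For $q\ne0$, write the weight-$q$ entries of $v$ as $v_q=|\epsilon'\cdot q|^{1/2}\tilde v_q$. The divisors stay away from zero and keep their signs for large $m$. So the event $\|v\|\le M$ lies in a fixed box in the coordinates $(\alpha,v_0',\tilde v)$, and the probability density is bounded on that box. By Eq.~(\ref{low}), in these coordinates neither $Z_1$ nor $Z_2$ depends on $\epsilon'$. By Lemma~\ref{lem4}, on the block $n$,
\be
\frac{\partial Z}{\partial\epsilon'_i}=n_i+\sum_{p=3}^K\lambda^pf_{p,i}(n)+O(u^3j)\;,
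\label{vel}
\ee
where $f_{p,i}$ is a polynomial of degree at most $p+1$ with bounded coefficients. The sum in Eq.~(\ref{vel}) is a Lipschitz function of $n$ with constant $Cu^3$.

\emph{Separation of blocks.} Order the eigenvalues of $Z$ within each block. Let $z$ and $z'$ be any two of them, from blocks $n\ne n'$. Choose $i$ with $|n_i-n_i'|=|n-n'|_\infty$. By Weyl's inequalities and Eq.~(\ref{vel}), $z-z'$ is monotone in $\epsilon_i'$, with slope of modulus at least
\[
|n-n'|_\infty(1-Cu^3)-Cu^3j\ge\tfrac12\;,
\]
provided that $|n-n'|_\infty>C_1u^3j$ with $C_1=4C$. Integrating first over $\alpha_i$ gives ${\rm Prob}(|z-z'|\le t,\ \|v\|\le M)\le Ct/u$.

Put $\tau=u^{K/2}$ and $t=d\tau$, and sum over at most $d^2$ pairs. For large $K$ we have $d^3\tau/u\to0$. Hence, outside an event of vanishing probability, eigenvalues within $d\tau$ of each other belong to blocks at distance at most $C_1u^3j$.

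\emph{Construction of $I_i$.} Cut the spectrum of $Z$ at every gap longer than $\tau$. Each resulting cluster has diameter at most $d\tau$. Assign to it one of the blocks $\nu$ that occur in it. Let $f_i$ equal $\nu_i$ within distance $\tau/3$ of the convex hull of the cluster, and interpolate linearly between clusters. Then $\|f_i(Z)-\nh_i\|\le C_1u^3j$, and $f_i$ has Lipschitz constant at most $3m/\tau$.

Since $\|R\|<\tau/3$, the operator $I_i=f_i(H)$ has integer spectrum. A Lipschitz function of Hermitian matrices is Lipschitz in the Hilbert-Schmidt norm with the same constant. Thus
\[
\|f_i(Z+R)-f_i(Z)\|\le(3m/\tau)\sqrt d\,\|R\|\le u
\]
for large $K$. This proves the second bound in Eq.~(\ref{iom}). The first follows because $\|U\nh_iU^\dagger-\nh_i\|\le CL$ and $u^3j+u\le2L$.
\end{proof}

As the $I_i$ are exactly conserved, we obtain
\be
\sup_{t\in\mathbb R}\big\|e^{itH}\nh_ie^{-itH}-\nh_i\big\|\le CL\;.
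\ee
For every initial state, the densities $\nh_i/m$ therefore stay within $C\lambda/\lambda_t$ of their initial values for all time. Since $\Omega\ge3$, one energy shell contains configurations whose densities differ by an amount of order one. These never relax to common values. On the scale of powers of $m$, thermalization cannot begin below $\lambda_t$.

\section{Participation ratio and information entropy}
\label{sec5}

\subsection{Spreading over configurations:}

\begin{theorem}\label{th3}
(i) On the event of Theorem~\ref{th2}, every eigenstate satisfies $\So\le r\ln(1+L)+C$. If $L\to0$, then $\So\to0$ uniformly over the eigenstates.

(ii) Suppose that $L\to\infty$ and $u^3j\to0$. For each $\eta>0$ there is a $c>0$ such that, for large $m$ and with probability at least $1-\eta$, every set of at most $cL^r$ configurations carries weight at most $\eta$. Consequently,
\be
\frac{\So}{r\ln L}\longrightarrow1\quad\text{in probability}.
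\label{socc}
\ee
\end{theorem}

\begin{proof}[Proof of (i)]
An eigenstate $\psi$ satisfies $I_i\psi=\nu_i\psi$ with integers $\nu_i$. By Eq.~(\ref{iom}), the mean of $|n_i-\nu_i|$ under $p$ is at most $CL$. Gibbs' inequality, with the weights $e^{-\beta|n_i-\nu_i|}$, bounds the entropy of $n_i$ by
\be
\beta CL+\ln\coth(\beta/2)\;.
\label{gibbs}
\ee
Take $\beta=1/(1+L)$, or $\beta=L^{-1/2}$ when $L\to0$. Then sum over the $r$ independent occupation numbers.
\end{proof}

For (ii), we examine the occupation numbers at resolution $\sqrt L$. First, the eigenstate is spread over about $L^{r/2}$ cells of this size. Second, its part in one cell is localized in the angles, and so it occupies about $L^{r/2}$ configurations of that cell.

\begin{proof}[Proof of (ii)]
In this proof, vectors of occupation numbers have $r$ components. By Eq.~(\ref{iom}), $U^\dagger\psi$ is within $o(1)$ of a unit vector $\phi_0$ in the block $\nu$. Put $\psi_0=U\phi_0$. It suffices to bound the weights of $\psi_0$.

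Consider the two cases
\[
(X,Y,w)=(\nh,\ U\nh U^\dagger,\ \psi_0)\qquad\text{and}\qquad(X,Y,w)=(U^\dagger\nh U,\ \nh,\ \phi_0)\;.
\]
In both, the components of $X$ commute and $Yw=\nu w$. Lemma~\ref{lem3} gives $\|[X_i,Y_l]\|\le CL$. By Lemmas~\ref{lem1} and \ref{lem3}, there is a real symbol $b=L\sum_pu^{p-1}N_p^\flat$ with
\be
\|J(X-Y)w'-b\,Jw'\|\le C(1+Lm^{-1/2})\|w'\|\quad\text{for all }w'\;.
\label{bsym}
\ee
Call it $b_1$ in the first case and $b_2$ in the second. In both cases $b/L=-\nabla s+O(u)$, and the same holds for the torus derivatives. Let $G=\{|\det\nabla^2s|\ge\kappa\}$. Lemma~\ref{lem2}(b) shows, for every block $n$ and all $y$ and $\ell$, that
\be
\big\|\mathbf 1_{G\cap\{|b-y|\le\ell\}}\,JP_n\big\|^2\le C_\kappa(\ell/L)^r\;.
\label{unc}
\ee

\emph{Step 1: replacing $X$ by its symbol.} For $k\in\mathbb R^r$ and $0\le t\le1$, let $w_t=e^{itk\cdot(X-\nu)}w$. Then
\[
\|k\cdot(Y-\nu)w_t\|\le\|[k\cdot Y,e^{itk\cdot X}]\|\le C|k|^2L\;.
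\]
By Eq.~(\ref{bsym}), $\frac d{dt}Jw_t=ik\cdot b\,Jw_t$ up to an error of norm at most $C|k|^2L+C|k|(1+Lm^{-1/2})$. The same bound therefore holds for $\|Jw_1-e^{ik\cdot b}Jw\|$.

Fix a smooth real function $\chi$, supported in the unit ball, with $\int\chi^2=1$. Put $\ell=\Lambda\sqrt L$ for a constant $\Lambda\ge1$, and $\chi_y(x)=\ell^{-r/2}\chi((x-y)/\ell)$. Plancherel's theorem in $y$ gives
\be
\int\big\|J\chi_y(X-\nu)w-\chi_y(b)Jw\big\|^2dy\le C\Big(\frac{L^2}{\ell^4}+\frac{1+L^2/m}{\ell^2}\Big)=C\Lambda^{-4}+o(1)\;.
\label{plan}
\ee

Let $\psi_y=\chi_y(\nh-\nu)\psi_0$, so that $\int\|\psi_y\|^2dy=1$. Define
\[
e_1(y)=\|J\psi_y-\mathbf 1_G\,\chi_y(b_1)J\psi_0\|\;,\qquad
e_2(y)=\|JU^\dagger\psi_y-\mathbf 1_G\,\chi_y(b_2)J\phi_0\|\;.
\]
By Eq.~(\ref{plan}),
\be
\mathcal E:=\int(e_1^2+e_2^2)\,dy\le C\Lambda^{-4}+2\mu_{\psi_0}(G^c)+2\mu_{\phi_0}(G^c)+o(1)\;.
\ee
As $\psi$ runs over the eigenbasis, both $\psi$ and $U^\dagger\psi$ run over orthonormal bases. So the average of each of the two $\mu$ terms is the Haar measure of $G^c$, up to $o(1)$. By Lemma~\ref{lem2}(a) and Markov's inequality, we can fix $\kappa$ and $\Lambda$ so that $\mathcal E\le\eta/20$ with probability at least $1-\eta$.

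\emph{Step 2: spreading over cells.} The vector $\phi_0$ lies in one block. Hence Eq.~(\ref{unc}) gives
\[
\|\mathbf 1_G\,\chi_y(b_2)J\phi_0\|^2\le C\ell^{-r}C_\kappa(\ell/L)^r=:\omega\;,\qquad\omega=C_\kappa'L^{-r}\;.
\]
Call $y$ heavy if $\|\psi_y\|^2>4\omega$. For heavy $y$ we have $\|\psi_y\|\le2e_2(y)$. So the heavy $y$ contribute at most $4\mathcal E$ to $\int\|\psi_y\|^2dy$.

\emph{Step 3: spreading within a cell.} Let $\Xi_y=G\cap\{|b_1-y|\le\ell\}$. The function $\mathbf 1_G\chi_y(b_1)$ vanishes outside $\Xi_y$. Therefore
\[
\|\psi_y-J^\dagger\mathbf 1_{\Xi_y}J\psi_y\|\le e_1(y)\;.
\]
Let $\cA$ be a set of configurations, and let $\cA_y$ consist of those $n\in\cA$ with $|n-\nu-y|\le\ell$. Only these can contribute to $P_\cA\psi_y$. If $y$ is not heavy, the adjoint of Eq.~(\ref{unc}) gives
\[
\|P_\cA\psi_y\|^2\le2e_1(y)^2+2|\cA_y|\,C_\kappa(\ell/L)^r\,4\omega\;.
\]
Now $\int|\cA_y|\,dy=C\ell^r|\cA|$. Adding the heavy $y$, we find
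\be
\|P_\cA\psi_0\|^2=\int\|P_\cA\psi_y\|^2dy\le6\mathcal E+C_\kappa''\Lambda^{2r}\,\frac{|\cA|}{L^r}\;.
\ee
This is less than $\eta/2$ for all $\cA$ with $|\cA|\le cL^r$, if $c$ is small enough.

At most $cL^r$ configurations have $p(n)>1/(cL^r)$. Their total weight is at most $\eta$, and so $\So\ge(1-\eta)\ln(cL^r)$. Together with (i), this proves Eq.~(\ref{socc}).
\end{proof}

Theorems~\ref{th1}(ii) and \ref{th3}(i) place the transition at $L\asymp1$ for every spin. Eq.~(\ref{socc}) gives Eq.~(\ref{main}).

\subsection{Information entropy and its spin dependence:}

The quantities $\Si$ and PR of \cite{CK} refer to an orthonormal basis of mean-field eigenstates with spin $F$. For $j>0$, this involves a choice of basis inside each block.

\begin{corollary}\label{cor1}
Let $L\ge1$. On the event of Theorem~\ref{th2}, for every such basis and every eigenstate,
\be
{\rm PR}\le e^{\Si}\le C\,d\,(\lambda m)^{\Omega-1}\;.
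\label{prup}
\ee
If the bases inside the blocks are chosen uniformly at random, independently of $H$, then under the hypotheses of Theorem~\ref{th3}(ii),
\be
\Si=\ln(d/m^r)+(1+o(1))\,r\ln L\quad\text{in probability}.
\label{sinfo}
\ee
\end{corollary}

\begin{proof}
The number $d_n$ counts the ways to couple the spins $n_1/2,\dots,n_\Omega/2$ successively to the total $F$. The $i$th intermediate spin is $(n_1+\dots+n_i)/2-j_i$ with $0\le j_i\le j$, for $2\le i\le\Omega-1$. The last of these also takes at most $2F+1$ values. Hence
\[
d_n\le(j+1)^{\Omega-3}\min(j+1,\,2F+1)\;.
\]
Eq.~(\ref{dim}) and $\max(j+1,2F+1)\ge m/3$ then give $d_n\le d_*:=Cd/m^r$.

Write $\Si=\So+\sum_np(n)S_n$, where $S_n\le\ln d_*$ is the entropy of the normalized vector $P_n\psi$. Theorem~\ref{th3}(i) gives Eq.~(\ref{prup}).

In a random real basis of dimension $d_n$, a unit vector has mean inverse PR at most $3/d_n$. By Jensen's inequality, the mean of $S_n$ is at least $\ln(d_n/3)$. The average of $p(n)$ over the eigenstates is $d_n/d$, and there are at most $(m+1)^r$ blocks. So the nonnegative quantity $\sum_np(n)(\ln d_*-S_n)$ has mean at most
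\[
\ln\frac{3d_*}d+\sum_n\frac{d_n}d\ln\frac d{d_n}\le\ln\frac{3d_*}d+r\ln(m+1)=O(1)\;.
\]
Markov's inequality and Eq.~(\ref{socc}) give Eq.~(\ref{sinfo}).
\end{proof}

For $\lambda=m^{-\gamma}$ with $\gamma<2$, Eqs.~(\ref{dim}) and (\ref{sinfo}) determine the fractal dimension $D_1=\lim\Si/\ln d$:
\be
D_1=\begin{cases}
2-\gamma, & F=m/2,\quad\gamma>1,\\[1mm]
1-(\gamma-1)\dfrac{\Omega-1}{2\Omega-3}, & 0<\lim F/m<1/2,\quad\gamma>4/3,\\[3mm]
1-(\gamma-1)\dfrac{\Omega-1}{2\Omega-4}, & F=0,\quad\gamma>4/3.
\end{cases}
\ee

The energy-shell formulas of \cite{KS,CK} give both PR and $e^{\Si}$ of order $d\sqrt{1-\zeta^2}$, where $\zeta^2=\sigma_h^2/(\sigma_h^2+\lambda^2Q)$. This is of order $d\,\lambda m$. By Eq.~(\ref{prup}), they are too large by a factor of at least $c\,(\lambda m)^{-(\Omega-2)}$, for every eigenstate and every spin. This applies in particular when $\lambda_{F_k}\le\lambda\le m^{-\delta}\lambda_t$. There the eigenstates occupy a vanishing fraction of the energy shell.

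\section{Entanglement entropy for spin-less bosons}
\label{sec6}

Let $j=0$. Divide the orbitals into sets $A$ and $B$, with $1\le a=|A|\le|B|$. Let $S^{EE}$ be the von Neumann entropy of the reduced density matrix of $A$. Its largest possible value is $S^{EE}_{\max}=a\ln m+O(1)$.

\begin{theorem}\label{th4}
On the event of Theorem~\ref{th2}, every eigenstate has $S^{EE}\le a\ln(1+L)+C$, and $S^{EE}\to0$ if $L\to0$. If $L\to\infty$, then $S^{EE}/(a\ln L)\to1$ in probability.
\end{theorem}

\begin{proof}
The von Neumann entropy is at most the Shannon entropy of $(n_i)_{i\in A}$. So the upper bounds follow from Eq.~(\ref{gibbs}).

Let $L\to\infty$. By Eq.~(\ref{iom}), each eigenstate is, up to a phase, within $o(1)$ of $U|\nu\rangle$ for some configuration $\nu$. Orthogonal eigenstates have different $\nu$. Hence $x_0=\nu/m$ is asymptotically uniform on the simplex, and we may assume that all its components exceed a small constant $\kappa_0$.

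\emph{Step 1: the wave function.} Identify $|\nu+q\rangle$ with $e^{iq\cdot\theta}$ on the $\Omega$-dimensional torus with normalized measure. This respects the tensor product of $A$ and $B$. In this proof, $\nabla$ acts on all $\Omega$ angles.

Take a smooth function $\varphi$, compactly supported in $(0,\infty)^\Omega$ and equal to one on $[\kappa_0/2,2]^\Omega$. Put $\tilde T=\varphi(\nh/m)\,T\,\varphi(\nh/m)$. This is a bounded anti-Hermitian operator on $L^2$ of the torus.

Since $\|e^{\pm\nh_i}Te^{\mp\nh_i}\|\le CL$, we have $\|e^{\pm(\nh_i-\nu_i)}e^{tT}|\nu\rangle\|\le e^{CL}$ for $0\le t\le1$. As $L=o(m)$, the weight of $e^{tT}|\nu\rangle$ at distance at least $\kappa_0m/4$ from $\nu$ is exponentially small in $m$. Duhamel's formula gives $U|\nu\rangle=e^{\tilde T}1+o(1)$.

For $i\ne l$, we have $E_{il}|n\rangle=\sqrt{(n_i+1)n_l}\,|n+e_i-e_l\rangle$, where $e_i$ is the $i$th unit vector. It follows that, in operator norm,
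\be
\tilde T=iL\sum_qe^{iq\cdot\theta}\sigma_q(x_0-i\nabla/m)+O(u)\;.
\ee
Here the finite sum $\sigma(x,\theta)=\sum_q\sigma_q(x)e^{iq\cdot\theta}$ is the real function $\varphi(x)^2\sum_pu^{p-1}(-iT_p)^\flat$, evaluated at $\rho_{li}=\sqrt{x_ix_l}\,e^{i(\theta_i-\theta_l)}$. All its derivatives are bounded. Where $\varphi=1$, we have $\sigma=s+O(u)$, together with derivatives.

Let $\Phi$ be real with $\|\Phi\|_{C^2}\le CL$. Then
\[
\Phi(\theta+y/m)=\Phi(\theta)+y\cdot\nabla\Phi/m+O(L|y|^2/m^2)\;.
\]
Writing each $\sigma_q$ as a Fourier integral, we obtain, in $L^2$,
\be
\tilde Te^{i\Phi}=iL\,\sigma(x_0+\nabla\Phi/m,\theta)\,e^{i\Phi}+O(u)\;.
\label{wkb}
\ee
Define $\Phi_t^{(0)}=0$ and
\[
\Phi_t^{(l+1)}=L\int_0^t\sigma(x_0+\nabla\Phi_{t'}^{(l)}/m,\theta)\,dt'\;.
\]
By induction, $\Phi^{(l)}=O(L)$ and $\Phi^{(l+1)}-\Phi^{(l)}=O(Lu^l)$ in every $C^k$ norm. Fix an integer $l\ge1/\delta$, so that $Lu^l\le u$, and put $\Phi=\Phi^{(l+1)}$. By Eq.~(\ref{wkb}), $e^{i\Phi_t}$ solves $\partial_tw=\tilde Tw$ with an error $O(u)$. Duhamel's formula now gives
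\be
U|\nu\rangle=e^{i\Phi_1(\theta)}+o(1)\ \text{ in }L^2,\qquad \Phi_1/L=s(x_0,\theta)+O(u)\ \text{ in every }C^k.
\ee

\emph{Step 2: Schmidt coefficients.} We use H\"ormander's theorem \cite{Hor,Stein}. Let $f$ be real and smooth on $\mathbb R^a\times\mathbb R^a$, and let $\beta$ be smooth and compactly supported, with $|\det\partial_x\partial_yf|\ge\kappa$ on its support. Then the integral operator with kernel $\beta e^{iLf}$ has $L^2$ norm at most $CL^{-a/2}$. The constant depends only on $\kappa$, the size of the support and bounds on finitely many derivatives.

Choose $A'\subset B$ with $|A'|=a$, and let $\Delta(\theta)=\det(\partial_i\partial_ls)_{i\in A,\,l\in A'}$. Let $0\le\beta\le1$ be a fixed smooth function of $\Delta$ that vanishes for $|\Delta|\le\kappa$ and equals one for $|\Delta|\ge2\kappa$. Apply the theorem in local charts, with the angles in $B\setminus A'$ held fixed, and integrate over those angles. This shows that $\beta e^{i\Phi_1}$, viewed as a kernel from $B$ to $A$, has operator norm at most $C_\kappa L^{-a/2}$.

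For $x_0$ and $\theta$ uniform, the matrix $\rho$ above has the same distribution as $\rho(g)$. By Lemma~\ref{lem2}(a), for small $\kappa$ the remainder $(1-\beta)e^{i\Phi_1}$ has $L^2$ norm at most $\eta$, with probability at least $1-\eta$. Every projector $\Pi$ on $A$ of rank at most $cL^a$ then satisfies
\[
\|\Pi\psi\|\le C_\kappa\sqrt c+\eta+o(1)\le2\eta\;,
\]
if $c$ is small enough. Hence the Schmidt weights that exceed $1/(cL^a)$ add up to at most $4\eta^2$. This gives $S^{EE}\ge(1-4\eta^2)\ln(cL^a)$.
\end{proof}

For $\lambda=m^{-\gamma}$ with $1<\gamma<2$, Theorems~\ref{th3} and \ref{th4} give
\be
\frac{S^{EE}}{S^{EE}_{\max}}\to2-\gamma\;,\qquad\frac{S^{EE}}{\Si}\to\frac a{\Omega-1}\;.
\ee
Entanglement and delocalization are therefore proportional throughout the fractal phase, with an explicit slope. This is an exact counterpart, for the information entropy, of the correlation with $\ln{\rm PR}$ observed in \cite{BAH,CK}.

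\section{Conclusions:}
\label{sec7}

In the dense limit, the eigenstates of BEGOE(1+2)-$F$ delocalize over configurations at $\lambda\asymp m^{-2}\asymp Q^{-1/2}$, for every spin. The factor $\sqrt m$ in the marker $\lambda_{F_k}$ of Eq.~(\ref{markers}) is absent. Between this transition and $\lambda_t$ lies a phase with exact integrals of motion and fractal eigenstates. In it, an eigenstate covers at most a fraction of order $(\lambda/\lambda_t)^{\Omega-1}$ of the Hilbert space. For $m=10$, the scales $m^{-2}$, $m^{-3/2}$ and $m^{-1}$ differ by successive factors of about three, so the data of \cite{CK} could not separate them.

Several questions remain open. For $\lambda\gtrsim\lambda_t$, we have shown only that the eigenstates are delocalized, and not that they thermalize. For general spin and $1<\gamma\le4/3$, we have the upper bounds and the divergence of $\So$, but not the matching exponent. For PR, the power law is proved only as an upper bound, because our lower bound discards a small weight that could dominate the fourth moment. Finally, $\Omega$ is fixed, and Eq.~(\ref{nonres}) excludes the rational energies $\epsilon_i=i+1/i$ used in \cite{CK}. Only Theorem~\ref{th1} applies to that choice.

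\section*{APPENDIX A}

\begin{proof}[Proof of Lemma~\ref{lem1}]
The operators $E_{il}/m$ and the functions $\rho_{li}$ are bounded. By telescoping products, it is enough to treat $X=E_{il}$. Write $\pi(g)^\dagger E_{il}\pi(g)=\sum_{a,b}c_{ab}(g)E_{ab}$, where $|c_{ab}|\le1$. Put
\[
|w_{ab}\rangle=\big(E_{ba}-\langle0|E_{ba}|0\rangle\big)|0\rangle\;.
\]
This vector vanishes for $a\ge b$. For $a<b$, its squared norm is $\langle0|E_{aa}-E_{bb}|0\rangle\le m$. We have
\[
(JE_{il}w-m\rho_{li}Jw)(g)=\sqrt d\,\sum_{a,b}c_{ab}(g)\,\langle w_{ab}|\pi(g)^\dagger w\rangle\;.
\]
By Schur orthogonality, each term has $L^2$ norm at most $\|w_{ab}\|\,\|w\|\le\sqrt m\,\|w\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
(a) As $j/m$ converges, $f$ converges uniformly on $\|v\|\le M$ to a real-analytic function of $(v,g)$. It suffices to show that this function is not identically zero, since its zero set then has measure zero.

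For a set of pairs $(i,l)$, take $v=X\otimes1+1\otimes X$ with $X=\sum(|i\rangle\langle l|+|l\rangle\langle i|)$. Then
\[
V^\flat=2\sum{\rm Re}\,\rho_{il}\;,\qquad s=2\sum\frac{{\rm Im}\,\rho_{il}}{\epsilon_i-\epsilon_l}\;.
\]
For the first two functions, use the pairs $(i,\Omega)$ with $i\le r$. For the third, use a matching of $A$ with $A'$. In each case, $f$ is a nonzero constant times a product of factors ${\rm Im}\,\rho_{il}(g)$. The matrix $\rho$ has trace one and rank at most $2<\Omega$, so it is not scalar. Hence none of these factors vanishes identically. The group is connected, so their product does not either.

(b) Since $\mu_w$ is torus invariant, it suffices to bound the measure of the set on each torus orbit. Cover the torus by cubes of side $c\kappa$. On a cube that meets $G$, and with the other angles fixed, $\Phi$ is a bi-Lipschitz function of the $l$ angles of the minor. The constants depend only on $\kappa$ and the derivative bounds. Each such cube contributes at most $C_\kappa t^l$.
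\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem3}]
Put $h=\epsilon'\cdot\nh$. The coefficient of $\lambda^p$ in $e^{-T}He^T$ is $[h,T_p]+Y_p$. Here $Y_p$ is a sum of nested commutators of $h$ or $V'$ with $T_1,\dots,T_{p-1}$. By induction, it is Hermitian and lies in $\cU_{p+1}$. Define
\[
Z_p=(Y_p)_0\;,\qquad T_p=-\sum_{q\ne0}\frac{(Y_p)_q}{\epsilon'\cdot q}\;.
\]
Only finitely many $q$ occur, and $\epsilon'=\epsilon+O(u)$. By Eq.~(\ref{nonres}), the divisors are bounded away from zero for large $m$. This gives the smoothness and the bounds on the coefficients. We have $Y_1=V'$ and
\[
Y_2=[V_0',T_1]+\tfrac12\sum_{q\ne0}[V_q,T_1]\;,
\]
which yields Eq.~(\ref{low}).

To bound $R$, expand $e^{-tT}He^{tT}$ to order $K$ in $t$ by Taylor's formula. By unitarity, the remainder is bounded by the norm of the $(K+1)$-fold commutator. This commutator, and the terms of order above $\lambda^K$ in the Taylor polynomial, are finite sums of terms $\lambda^pX$ with $X\in\cU_{p+1}$ and $p>K$. Each has norm $O(mu^p)$. The same expansion, applied to $e^{\pm T}\nh_ie^{\mp T}$, gives the last assertion.
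\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem4}]
Vectors of $\cH$ contain exactly $j$ bosons with spin $\downarrow$. Write $X$ in normal order. Each monomial contains at most $p+1$ creation operators. It conserves every orbital occupation, and also the number of bosons of each spin.

The monomials with no $\downarrow$ operator add up to a polynomial $f_X(\nh_\uparrow)$ of degree at most $p+1$. Since $|n-n_\uparrow|_1=j$, this differs from $f_X(\nh)$ by $O(jm^p)$. Every other monomial contains at least one $\downarrow$ creation operator and one $\downarrow$ annihilation operator. Its norm on these vectors is therefore $O(jm^p)$.
\end{proof}

\end{document}
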